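\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\dfn}{\textbf}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Mt}{\mathbb M_2}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The $RO(C_2)$-graded Cohomology of Symmetric Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
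Let $X$ be any finite $C_2$-CW complex. We compute the $RO(C_2)$-graded Bredon cohomology of all symmetric products of $X$, with coefficients in $\underline{\F_2}$, as modules over the cohomology of a point. The answer is a product formula with one explicit factor for each summand in Clover May's decomposition of the cohomology of $X$. It shows that symmetric products create no new lengths of differential in the Borel spectral sequence. This extends theorems of Franz and Orts from maximal and Galois-maximal involutions to all involutions. The same argument computes the compactly supported Bredon cohomology of the unordered configuration spaces of a $C_2$-manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The mod $2$ Betti numbers of a symmetric product $\SP^m(X)=X^m/\Sigma_m$ are determined by those of $X$, through a product formula that goes back to Dold, Nakaoka, and Milgram \cite{Do,Na,Mi}. An involution on $X$ induces one on $\SP^m(X)$, and one would like an equivariant version of this formula. The main example is complex conjugation on a real variety, where the fixed set of $\SP^m(X)$ is the space of real effective zero-cycles of degree $m$. In this paper we give such a formula for every finite $C_2$-CW complex.

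Let $\Mt$ and $\A_n$ be the $RO(C_2)$-graded cohomologies, with coefficients in $\underline{\F_2}$, of a point and of the antipodal $n$-sphere. C.~May \cite{May} proved that
\[
H^{*,*}(X)\cong(\oplus_i\Sigma^{p_i,q_i}\Mt)\oplus(\oplus_j\Sigma^{r_j,0}\A_{n_j}).
\]
We record this decomposition by the polynomial $[X_+]=\sum_i u^{p_i}v^{p_i-q_i}+\sum_j u^{r_j}\alpha_{n_j}$, in a ring whose product corresponds to the smash product. We will show that
\[
\sum_{m\ge0}\,[\SP^m(X)_+]\,z^m=\prod_i S_{p_i,q_i}\cdot\prod_j A_{r_j,n_j},
\]
where $S_{p,q}$ and $A_{r,n}$ are power series written out in Section \ref{spheres}. The formula lists every summand of $H^{*,*}(\SP^m X)$ together with its bidegree. It therefore also determines the Borel cohomology of $\SP^m(X)$ and the Betti numbers of its fixed set and orbit space.

Earlier results concern two special classes of involutions. The space $X$ is \dfn{maximal} if no $\A_n$ occurs, and \dfn{Galois-maximal} if only $\A_0$ occurs. These agree with the usual notions from real algebraic geometry \cite{dSFO}. Biswas and D'Mello \cite{BD} studied maximality for symmetric products of real curves, and Baird \cite{Ba} computed the cohomology of their fixed sets. Franz \cite{Fr} proved that symmetric products of maximal spaces are maximal. Orts \cite{Or} proved the corresponding statement for Galois-maximal spaces. These two theorems do not locate the summands, and we know of no general result when some $n_j$ is positive. The main point of our computation is that the powers of an antipodal $n$-sphere involve $\A_n$ for that one value of $n$ only. Hence $\A_n$ can occur for $\SP^m(X)$ only if it occurs for $X$.

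Replacing symmetric powers by exterior powers gives a parallel formula for the unordered configuration spaces of any $C_2$-manifold $M$, in cohomology with compact supports. Demory \cite{De} recently determined when these spaces are maximal for a real curve. For manifolds with a fixed point we answer this question in every dimension, and the corresponding question for Galois-maximality.

Our results are additive: we do not determine ring structures. For configuration spaces we locate the summands only in cohomology with compact supports. Franz's theorem also covers the quotients $X^m/\Gamma$ for subgroups $\Gamma\subseteq\Sigma_m$. We will see that the statement about $\A_n$ fails in that generality.

\subsection{Proof sketch}
May's splitting holds for equivariant chain complexes. Dold's method \cite{Do} therefore reduces the problem to representation spheres and suspended antipodal spheres. For these we find the free summands in the splitting of \cite{May} and read off the rest from Borel cohomology.

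Steenrod operations on the infinite symmetric product supply candidates for the free generators. This gives one inequality for each bidegree, and a count shows that the inequalities are equalities. For a representation sphere the count takes place on the fixed set. For an antipodal $n$-sphere we compute the first differential $d_{n+1}$ of the Borel spectral sequence. Its homology is only as large as the cohomology of the fixed set, so there are no further differentials.

Several ingredients have precedents. The use of $\F_2[Y]$ to study configuration spaces is due to Milgram and L\"offler \cite{ML}; see also \cite{BCT}. Summed over $m$, the exterior powers of a representation sphere give the homology of an Eilenberg--MacLane space, which Petersen \cite{Pe} computed. Equivariant Steenrod squares were studied by Hu and Kriz \cite{HK}, and Wilson \cite{Wi} observed that some equivariant power operations are unstable. The cycles in Lemma \ref{homology of d} follow a pattern found by Bruner and Rognes \cite{BR} for Dyer--Lashof operations.

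\subsection{Organization of the paper}
Section \ref{prelim} recalls the structure theorem and the non-equivariant computation. Section \ref{tools} contains four general lemmas. We treat the two kinds of spheres in Section \ref{spheres} and assemble the main theorem in Section \ref{main}. Applications appear in Section \ref{applications}. Appendix \ref{counting} proves a counting lemma used in Section \ref{spheres}.

\section{Preliminaries}\label{prelim}

Write $G=C_2=\{1,\sigma\}$ and $k=\F_2$. Singly graded cohomology always has coefficients in $k$. Borel cohomology $H^*_G$ is a module over $H^*(BG)=k[x]$.

We follow the conventions of \cite{May}. The representation sphere $S^{p,q}$ has \dfn{topological dimension} $p$, \dfn{weight} $q$, and \dfn{fixed-set dimension} $p-q$. The antipodal sphere is $S^n_a$. The nonzero homogeneous elements of $\Mt$ are $\rho^i\tau^j$ and $\theta/(\rho^i\tau^j)$ for $i,j\ge0$. Here $\rho$, $\tau$, $\theta$ have bidegrees $(1,1)$, $(0,1)$, $(0,-2)$.

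\subsection{Chain complexes}
Let $\K$ be the category of chain complexes of $kG$-modules and equivariant chain homotopy classes of maps. A based $G$-CW complex $Z$ has a reduced chain complex $C(Z)$ in $\K$. For $0\le q\le p$ the equivariant Dold--Thom theorem \cite{dS} gives
\[
\tilde H^{p,q}(Z)=\K\bigl(C(Z),C(S^{p,q})\bigr).
\]

Let $U$ be the functor that forgets the action. Let $\Phi(C)=C^G/(1+\sigma)C$, so that $\Phi C(Z)=C(Z^G)$. A class $y\in\tilde H^{p,q}(Z)$ thus gives classes $U(y)\in\tilde H^p(Z)$ and $\Phi(y)\in\tilde H^{p-q}(Z^G)$. Both assignments are multiplicative. On $\Mt$ we have $U(\tau)=\Phi(\rho)=1$ and $U(\rho)=\Phi(\tau)=0$, and both kill every $\theta/(\rho^i\tau^j)$.

We use the structure theorem \cite[Theorems 5.1 and 6.13]{May} in its chain-level form \cite{DHM}.

\begin{thm}[May]\label{structure}
If $Z$ is a finite based $G$-CW complex, then $C(Z)$ is isomorphic in $\K$ to a finite direct sum of complexes $C(S^{p,q})$ with $0\le q\le p$ and $C(\Sigma^r{S^n_a}_+)$ with $r,n\ge0$. The list of summands is unique.
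\end{thm}

We call these the \dfn{sphere summands} and the \dfn{antipodal summands of length $n$}. Give them the symbols $u^pv^{p-q}$ and $u^r\alpha_n$, and let $[Z]$ be the sum of the symbols of all summands. The tensor products of the summands are known \cite{DHM}. They give $[Z\wedge Z']=[Z][Z']$, subject to the rules
\[
v\alpha_n=\alpha_n,\qquad \alpha_n\alpha_{n'}=(1+u^{n'})\alpha_n\quad(n\le n').
\]
Setting $v=1$ and $\alpha_n=1+u^n$ in $[Z]$ gives the reduced Poincar\'e polynomial of $Z$. Setting $u=1$ and $\alpha_n=0$ gives that of $Z^G$.

\subsection{Symmetric and exterior powers}
We treat two functors at once, distinguished by a parameter $\e\in\{0,1\}$. Let $Y$ be a finite based $G$-CW complex. For $\e=1$ put $F^mY=Y^{\wedge m}/\Sigma_m$. For $\e=0$ we also collapse the points with two equal coordinates. In both cases $F^0Y=S^0$. Then
\[
F^m(X_+)=\SP^m(X)_+\quad(\e=1),\qquad F^m(M^+)=B_m(M)^+\quad(\e=0),
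\]
where $B_m(M)$ is the space of $m$-element subsets of $M$ and $(-)^+$ is one-point compactification. Our object of study is the series
\[
\cF(Y)=\sum_{m\ge0}[F^mY]\,z^m .
\]

The functors $F^m$ preserve equivariant homotopies, so we may take $Y$ to be a finite $G$-simplicial set. Let $P=\tilde k[Y]$ be the reduced simplicial $kG$-module on $Y$. Then $\tilde k[F^mY]$ is $F^mP$, meaning $\Sym^mP$ for $\e=1$ and $\Lambda^mP$ for $\e=0$.

\begin{lemma}\label{dold}
The series $\cF(Y)$ depends only on $[Y]$, and $\cF(Y\vee Y')=\cF(Y)\cF(Y')$.
\end{lemma}

\begin{proof}
This is Dold's argument \cite{Do}. By the Dold--Kan correspondence, $[Y]$ determines $P$ up to equivariant simplicial homotopy equivalence. A functor applied in each simplicial degree preserves such equivalences. The second statement follows from $F^*(P\oplus P')=F^*P\otimes F^*P'$.
\end{proof}

\subsection{Rank}\label{rank}
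Let $K=K(Y)$ be the free commutative monoid on $Y$ if $\e=1$, and the $k$-vector space on $Y$ if $\e=0$. The basepoint is the identity element. Sending a simplex $y$ to $1+y$ defines an isomorphism of simplicial algebras with $G$-action
\[
k[K]\cong\bigoplus_{m\ge0}F^mP.
\]
So a class in the singular, Borel, or Bredon cohomology of $K$ has a component in the reduced cohomology of each $F^mY$. We call this its component of \dfn{rank} $m$. Conversely, a class on $F^mY$ can be regarded as a class on $K$.

Now ignore the action. Under the isomorphism above, the diagonal of $K$ sends $y\in P$ to $y\otimes1+1\otimes y+y\otimes y$. Hence the product of cochains of ranks at most $m$ and at most $m'$ has rank at most $m+m'$. The same holds for $\cup_i$-products. Taking components of top rank makes
\[
\cH(Y)=\bigoplus_m\tilde H^*(F^mY)
\]
a commutative algebra graded by degree and rank. It carries operations $\Sq_iy=\Sq^{|y|-i}y$ that double the rank. This structure comes from the coproduct on $F^*P$ in which $P$ is primitive. It therefore depends only on the homotopy type of $P$, and it takes direct sums to tensor products.

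Let $\I_h$ be the set of sequences $I=(i_1,\dots,i_\ell)$ with $0\le i_1\le\dots\le i_\ell\le h-1$. We always include the empty sequence, and we write $\ell(I)=\ell$. Put $\Sq_I=\Sq_{i_1}\cdots\Sq_{i_\ell}$. If $y$ has degree $e$, denote the degree of $\Sq_Iy$ by $e[I]$. Thus $e[\emptyset]=e$ and $e[(i,I)]=2e[I]-i$.

A \dfn{simple system of generators} is a set whose products of distinct elements form a basis.

\begin{thm}\label{classical}
Choose a homogeneous basis of $\tilde H^*(Y)$, placed in rank one. Then $\cH(Y)$ has a simple system of generators consisting of
\begin{enumerate}
\item the classes $\Sq_I\iota$ with $I\in\I_{|\iota|-\e}$, for each basis element $\iota$ with $|\iota|\ge\e$;
\item the divided powers $\gamma_{2^j}(\iota)$ with $j\ge0$, for each basis element of degree $0$ when $\e=1$.
\end{enumerate}
\end{thm}

By the preceding remarks this reduces to $Y=S^e$. For $e=0$ it is elementary. For $e>0$ the space $K$ is $K(\Z,e)$ or $K(k,e)$, and the statement is Serre's theorem \cite{Se} with the ranks computed in \cite{Na,Mi,ML}.

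Since $\Sq_0$ is squaring, $\cH(S^e)$ is polynomial when $e>\e$. Its generators are the $\Sq_I\iota$ with $I$ empty or $i_1\ge1$. When $e=\e$ it is exterior on $\iota$. When $\e=1$ and $e=0$ it is exterior on the $\gamma_{2^j}(\iota)$. Its Poincar\'e series is
\[
N_e(z,t)=\prod_{I\in\I_{e-\e}}\bigl(1+z^{2^{\ell(I)}}t^{e[I]}\bigr)\quad(e\ge\e),
\qquad N_0(z,t)=\frac1{1-z}\quad(\e=1).
\]

\section{Computational tools}\label{tools}

A set of Bredon classes can restrict to a basis of singular cohomology without being an $\Mt$-basis, since one may multiply any of them by $\tau$. Our first lemma shows that the error always has the same sign.

\begin{lemma}\label{matching}
Let $Z$ be a finite based $G$-CW complex. Let $y_1,\dots,y_N$ be homogeneous Bredon classes, where $y_i$ has topological dimension $a_i$ and fixed-set dimension $f_i$.
\begin{enumerate}
\item If the $U(y_i)$ form a basis of $\tilde H^*(Z)$, then $[Z]=\sum_i u^{a_i}v^{f_i'}$ with $f_i'\ge f_i$.
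\item If the $\Phi(y_i)$ form a basis of $\tilde H^*(Z^G)$, then the sphere summands of $Z$ contribute $\sum_i u^{a_i'}v^{f_i}$ to $[Z]$, with $a_i'\le a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) there is no antipodal summand, because $U$ is not surjective on such a summand. In (2) the antipodal summands are killed by $\Phi$.

Now write the $y_i$ in terms of generators of the sphere summands. This gives a matrix over $\Mt$ which becomes invertible after applying $U$ or $\Phi$, respectively. Some term of its determinant is then nonzero. That term pairs the $y_i$ with the generators. The homogeneous elements of $\Mt$ surviving $U$ are the powers of $\tau$, which preserve topological dimension and lower fixed-set dimension. Those surviving $\Phi$ are the powers of $\rho$, which preserve fixed-set dimension and raise topological dimension.
\end{proof}

We will construct Bredon classes from Borel classes. There is a natural multiplicative map $H^{p,q}(Z)\to H^p_G(Z)$, written $y\mapsto\bar y$, with $\bar\tau=1$ and $\bar\rho=x$. The restriction of a Borel class of degree $p$ to $Z^G$ has the form $\sum_{l\le p}x^{p-l}\beta_l$ with $\beta_l\in H^l(Z^G)$.

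\begin{lemma}\label{lifting}
Let $Z$ be any $G$-CW complex and let $0\le f\le p$. A class in $H^p_G(Z)$ comes from some $y\in H^{p,p-f}(Z)$ if and only if $\beta_l=0$ for $l<f$. In that case $\Phi(y)=\beta_f$.
\end{lemma}

\begin{proof}
Put $q=p-f$ and compare the long exact sequences of the pair $(Z,Z^G)$ in the two theories. The relative groups agree, since the pair has only free cells. On the fixed set we have
\[
H^{p,q}(Z^G)=\bigoplus_{f\le l\le p}\rho^{p-l}\tau^{l-f}H^l(Z^G).
\]
This maps isomorphically onto the classes with $\beta_l=0$ for $l<f$. A diagram chase proves the first assertion. The second follows from $\Phi(\rho)=1$ and $\Phi(\tau)=0$. The same proof applies to reduced cohomology.
\end{proof}

For integers $a,f,i$ define
\[
\varphi_i(a,f)=\max\Bigl\{f+\Bigl\lceil\frac{a-i}2\Bigr\rceil,\ 2f-i,\ a-i\Bigr\}.
\]

\begin{lemma}\label{steenrod}
Let $y\in H^{a,a-f}(Z)$ with $0\le f\le a$.
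\begin{enumerate}
\item For $0\le i\le a$ there is a class $y'$ of topological dimension $2a-i$ and fixed-set dimension $\varphi_i(a,f)$ with $U(y')=\Sq_iU(y)$.
\item For $h\ge0$ there is a class $y'$ of topological dimension $a+2h$ and fixed-set dimension $f+h$ with $\Phi(y')=\Sq^h\Phi(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j\ge0$ and an integer $b$. Let $w_b$ be the component of degree $a+j$ of $(1+x)^{-b}\Sq(\bar y)$, where $\Sq$ is the total square. Its underlying class is $\Sq^jU(y)$. By the Cartan formula, its restriction to $Z^G$ is
\[
\sum_{l=f}^a\ \sum_{c=0}^j\binom{a-l-b}{j-c}\,x^{a+j-l-c}\,\Sq^c\beta_l .
\]
A nonzero term lies in degree $l+c$ on $Z^G$ and is of one of two kinds.
\begin{itemize}
\item[(i)] We have $l\ge a-b+1$.
\item[(ii)] We have $0\le j-c\le a-l-b$. Then $l+c\ge2l+j+b-a\ge 2f+j+b-a$. Since $c\le l$, this kind also forces $j+b\le a$.
\end{itemize}

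For $b=0$ only (ii) occurs, and $l+c\ge2f+j-a$. For $b=a-j+1$ only (i) occurs, and $l+c\ge j$. For $b=a-f-\lfloor j/2\rfloor$, terms of kind (i) have degree greater than $f+\lfloor j/2\rfloor$, and terms of kind (ii) have degree at least $f+\lceil j/2\rceil$. To prove (1), take $j=a-i$, choose the best of these three values of $b$, and apply Lemma \ref{lifting}.

For (2), take $j=2h$ and the third value of $b$. The only term of degree $f+h$ has $l=f$ and $c=h$, and its coefficient is $\binom hh=1$.
\end{proof}

Finally we need the \dfn{Borel spectral sequence}, obtained by filtering the Borel construction by the skeleta of $BG=\R P^\infty$. It has $E_1=H^*(Z)[x]$ and $d_1=x(1+\sigma)$, and it is an additive functor on $\K$. A sphere summand supports no differentials. An antipodal summand of length $n$ supports only $d_{n+1}$, which pairs its two cohomology classes.

\begin{lemma}\label{first differential}
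Let $n\ge1$. The classes of $H^*(Z)$ that survive to $E_{n+1}$ form a subring closed under Steenrod squares. If all classes survive, then $d_{n+1}=x^{n+1}d$, where $d$ is a derivation of $H^*(Z)$ of degree $-n$ that commutes with each $\Sq^j$ and satisfies $d^2=0$.
\end{lemma}

\begin{proof}
Put $Z_j=(Z\times S^j_a)/G$. A class $y$ survives to $E_{n+1}$ exactly when it extends to a class $\tilde y$ on $Z_n$. This proves the first statement. If the earlier differentials vanish, then $dy$ is the coboundary of $\tilde y$ in
\[
H^{*+1}(Z_{n+1},Z_n)\cong H^{*+1}\bigl((D^{n+1},S^n)\times Z\bigr)\cong H^{*-n}(Z).
\]
Steenrod squares commute with the coboundary and with these isomorphisms. The remaining claims hold in any multiplicative spectral sequence.
\end{proof}

\section{Powers of spheres}\label{spheres}

\subsection{Representation spheres}
Let the operations $\Sq_i$ act on symbols by
\[
\Sq_i(u^av^f)=u^{2a-i}v^{\varphi_i(a,f)}.
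\]
For $0\le q\le p$ and $p\ge\e$ define
\[
S_{p,q}=\prod_{I\in\I_{p-\e}}\Bigl(1+z^{2^{\ell(I)}}\Sq_I(u^pv^{p-q})\Bigr).
\]
When $\e=1$ put $S_{0,0}=1/(1-z)$.

We will compare this series with the cohomology of the fixed sets. Write $s=p-q$ and put
\[
T_{p,q}(z,t)=
\begin{cases}
(1+z)\prod_{e=2}^pN_e(z^2,t)&\text{if $\e=1$ and $s=0<q$},\\[2pt]
N_s(z,t)\prod_{e=s+1}^pN_e(z^2,t)&\text{otherwise}.
\end{cases}
\]
The following lemma is elementary and is proved in Appendix \ref{counting}.

\begin{lemma}\label{count}
For $p\ge\e$ we have $T_{p,q}=\prod_{I\in\I_{p-\e}}(1+z^{2^{\ell(I)}}t^{\psi(I)})$ for some function $\psi$ such that $\psi(I)$ is at most the exponent of $v$ in $\Sq_I(u^pv^s)$.
\end{lemma}

\begin{prop}\label{rep spheres}
We have $\cF(S^{p,q})=S_{p,q}$. The Poincar\'e series of the fixed sets is $T_{p,q}$.
\end{prop}

\begin{proof}
The case $p=0$ is immediate, so let $Y=S^{p,q}$ with $p\ge1$. We first show that the Poincar\'e series of the fixed sets is at most $T_{p,q}$, coefficient by coefficient.

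A basis of $\Phi(F^mP)$ consists of the invariant multisets (or subsets) of $m$ simplices other than the basepoint. Filter by the number $j$ of free orbits in the multiset. Face maps cannot increase $j$, and the associated graded pieces are
\[
F^{m-2j}\bigl(\tilde k[Y^G]\bigr)\otimes F^j\bigl(\tilde k[(Y/G)/Y^G]\bigr).
\]
Here $Y^G=S^s$, and $(Y/G)/Y^G$ has one reduced cohomology class in each degree $s+1,\dots,p$. Theorem \ref{classical} gives the bound in the second case of the definition of $T_{p,q}$.

In the first case $Y^G$ has a single point besides the basepoint. Counting this point in pairs identifies the fixed sets of both $F^{2j}Y$ and $F^{2j+1}Y$ with $F^j(Y/G)$. The space $Y/G$ is the unreduced suspension of $\R P^{p-1}$, with one reduced class in each degree $2,\dots,p$. This gives exactly $T_{p,q}$.

Next regard the generator $\iota\in\tilde H^{p,q}(Y)$ as a class on $K$. By Lemma \ref{steenrod}(1) there are Bredon classes $y_I$ on $K$ with $U(y_I)=\Sq_IU(\iota)$ and with the bidegree of $\Sq_I(u^pv^s)$. Consider the products of distinct $y_I$, for $I\in\I_{p-\e}$, with $\sum2^{\ell(I)}=m$. Take their components of rank $m$. By Theorem \ref{classical}, $U$ carries these to a basis of $\tilde H^*(F^mY)$. Lemma \ref{matching}(1) shows that $[F^mY]$ is obtained from the coefficient of $z^m$ in $S_{p,q}$ by possibly increasing some exponents of $v$.

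In particular the total Betti number of the fixed set is the number of these products. By Lemma \ref{count}, our upper bound has the same total, so the bound is attained. The sum of the exponents of $v$ in $[F^mY]$ can therefore be computed from $\psi$. By Lemma \ref{count} again, it is at most the corresponding sum for $S_{p,q}$. So no exponent was increased.
\end{proof}

\subsection{Antipodal spheres}
Fix $r,n\ge0$. For $r\le e\le r+n$ put
\[
\Xi_e=\prod_{I\in\I_{e-\e}}\Bigl(1+z^{2^{\ell(I)+1}}\,u^{2e[I]+r+n-e}\,v^{e[I]}\Bigr).
\]
There is one \dfn{exceptional case}, namely $\e=1$ and $r=0$. In that case we define the first two factors instead by
\[
\Xi_0=\frac1{1-z^2},\qquad \Xi_1=1+z^2u^nv.
\]
Now set
\[
\Xi=\prod_{e=r}^{r+n}\Xi_e,\qquad
A_{r,n}=\Xi+\alpha_n\cdot\frac{N_r(z,u)\,N_{r+n}(z,u)-\Xi|_{v=1}}{1+u^n}.
\]
The proof below shows that the fraction is a power series with nonnegative integer coefficients.

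Let $Y=\Sigma^r{S^n_a}_+$. Since the action is free away from the basepoint, $K(Y)^G=K(Y/G)$. Moreover
\[
(1+y)(1+\sigma y)\equiv1+y\cdot\sigma y
\]
modulo the image of $1+\sigma$. Hence $\Phi$ carries the splitting of Section \ref{rank} for $Y$ to the splitting for $Y/G$. It takes rank $2j$ to rank $j$ and kills the odd ranks.

The space $Y/G=\Sigma^r\R P^n_+$ has one reduced class $\iota_e$ in each degree $r\le e\le r+n$. So the fixed sets of the $F^mY$ have Poincar\'e series
\begin{equation}\label{fixed series}
\prod_{e=r}^{r+n}N_e(z^2,v)=\Xi|_{u=1}.
\end{equation}

\begin{lemma}\label{homology of d}
Let $n\ge1$. The differentials $d_1,\dots,d_n$ vanish for every $F^mY$. The homology of $\cH(Y)$ with respect to $d$ has Poincar\'e series $\Xi|_{v=1}$, where $z$ records rank and $u$ records degree.
\end{lemma}

\begin{proof}
Let $\xi\in\tilde H^r(Y)$ and $\eta\in\tilde H^{r+n}(Y)$ be the generators. Both survive to $E_{n+1}$, and $d\eta=\xi$ and $d\xi=0$. In the exceptional case, $\gamma_{2^j}(\xi)$ is the function on $K=\coprod_m\SP^m(S^n)$ with value $\binom m{2^j}$ on $\SP^m(S^n)$. This function is invariant, so it is a permanent cycle.

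The spectral sequence for $K$ is the product of those for the $F^mY$. By Theorem \ref{classical} and Lemma \ref{first differential}, every class survives to $E_{n+1}$. The map $d$ preserves rank, so it is a derivation of $\cH(Y)$. It satisfies $d\Sq_i=\Sq_{i-n}d$, where $\Sq_{i-n}=0$ for $i<n$.

Write $\xi_I=\Sq_I\xi$ and $\eta_I=\Sq_I\eta$. Let $I-n$ be the sequence obtained by subtracting $n$ from each entry of $I$. Then
\[
d\xi_I=0,\qquad
d\eta_I=\begin{cases}\xi_{I-n}&\text{if $I$ is empty or $i_1\ge n$},\\0&\text{otherwise.}\end{cases}
\]
We consider three cases.

\emph{Case $r>\e$.} The algebra $\cH(Y)$ is polynomial. The generators $\eta_I$ are of three types.
\begin{enumerate}
\item The sequence $I$ is empty or $i_1>n$. Then $d$ carries these generators bijectively to the polynomial generators $\xi_J$.
\item We have $I=(n,I')$. Then $d\eta_I=(d\eta_{I'})^2$. We replace the generator $\eta_I$ by the cycle $\eta_I+\eta_{I'}\,d\eta_{I'}$, which has the same degree and rank.
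\item We have $1\le i_1<n$. Then $\eta_I$ is a cycle.
\end{enumerate}
The complex $k[y,dy]$ has homology $k[y^2]$. So the homology of $\cH(Y)$ is polynomial on the squares of the generators of type (1) and on the cycles of types (2) and (3). Since squaring is $\Sq_0$, it has a simple system of generators indexed by the nonempty $J\in\I_{r+n-\e}$ whose first entry is at most $n$. The generator indexed by $J$ has the degree and rank of $\eta_J$.

Write $J=(i,I+i)$ and $e=r+n-i$. Then $I$ runs over $\I_{e-\e}$, and $e$ runs over $r,\dots,r+n$. The rank is $2^{\ell(I)+1}$. Since $(e+i)[I+i]=e[I]+i$, the degree is $2e[I]+i$. These generators give exactly the factors of $\Xi_e|_{v=1}$.

\emph{Case $r=\e$.} Now $\xi^2=0$, and every $\eta_I$ with $I$ nonempty is a cycle. The complex $k[\xi,\eta]/(\xi^2)$ has homology with basis $\eta^{2j}$ and $\xi\eta^{2j+1}$. We obtain a simple system consisting of $\xi\eta$ and the $\eta_J$ with $J\in\I_n$ nonempty. The class $\xi\eta$ accounts for $\Xi_r$. The others account for the $\Xi_e$ with $e>r$, as before.

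\emph{The exceptional case.} The computation is that of the previous case, with the additional exterior cycles $\gamma_{2^j}(\xi)$ for $j\ge1$. If $n=1$ we also have $\eta^2=0$, and there are no nonempty $J$. The divided powers account for $\Xi_0$, and $\xi\eta$ accounts for $\Xi_1$. The $\eta_J$ with $J\in\I_{n-1}$ nonempty account for the $\Xi_e$ with $e\ge2$.
\end{proof}

\begin{prop}\label{antipodal}
We have $\cF(\Sigma^r{S^n_a}_+)=A_{r,n}$.
\end{prop}

\begin{proof}
It suffices to show that the sphere summands contribute $\Xi$ and that all antipodal summands have length $n$. The multiplicities of the latter are then determined by the underlying Poincar\'e series $N_rN_{r+n}$.

Suppose first that $n=0$. Then $F^*P=Q\otimes Q$ with the transposition action, where $Q=F^*(\tilde k[S^r])$. In each rank, $Q$ is homotopy equivalent to a sum of modules $\tilde k[S^c]$. Each such summand contributes $C(S^{2c,c})$ to $Q\otimes Q$. Each unordered pair of distinct summands contributes an antipodal summand of length $0$. The sphere summands thus give $N_r(z^2,u^2v)=\Xi$.

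Now let $n\ge1$. We proceed in three steps.

\emph{Step 1: the antipodal summands.} By Lemma \ref{homology of d} there are none of length less than $n$. The homology of $d$ on $\tilde H^*(F^mY)$ has one class for each sphere summand and two for each antipodal summand of length greater than $n$. By \eqref{fixed series} and Lemma \ref{homology of d}, its dimension equals the total Betti number of the fixed set. That is the number of sphere summands. So there are no antipodal summands of length greater than $n$. It also follows that the topological dimensions of the sphere summands are given by $\Xi|_{v=1}$.

\emph{Step 2: classes of rank two.} We construct Bredon classes $y_e$ on $F^2Y$ with $\Phi(y_e)=\iota_e$.

Write $Y=M^+$ with $M=\R^r\times S^n_a$. The manifold $B_2(M)$ is open in $F^2Y$. It contains the whole fixed set $M/G$, apart from the basepoint, as a closed submanifold of codimension $r+n$. Collapse $F^2Y$ onto the one-point compactification of an invariant tubular neighborhood, and pull back the product of $\iota_e$ with the equivariant Thom class. The result is a Borel class of degree $r+n+e$. Since $\sigma$ acts by $-1$ on the normal bundle, its restriction to the fixed set is
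\[
\iota_e\,(x^{r+n}+w_1x^{r+n-1}+\dots+w_{r+n}),
\]
where the $w_i$ are the normal Stiefel--Whitney classes. Lemma \ref{lifting} gives $y_e$, with topological dimension $r+n+e$ and fixed-set dimension $e$.

In the exceptional case we improve the first two classes. For $y_0$ take the unit of $\SP^2(S^n_a)$. By Lemma \ref{matching}(2), the sphere summands of $F^2Y$ are $u^{a_e}v^e$ with $a_0=0$ and $a_e\le n+e$. By Step 1, the numbers $a_e$ are $0,n,n+2,n+3,\dots,2n$ in some order. Working down from $e=n$ gives $a_e=n+e$ for $e\ge2$, and hence $a_1=n$. Let $y_1$ be the generator of the summand $u^nv$.

\emph{Step 3: the sphere summands.} Regard the $y_e$ as classes on $K$. For $e\ge\e$ and $I\in\I_{e-\e}$, Lemma \ref{steenrod}(2) gives a class $y_{e,I}$ with $\Phi(y_{e,I})=\Sq_I\iota_e$. Its fixed-set dimension is $e[I]$. Its topological dimension exceeds that of $y_e$ by $2(e[I]-e)$. These are the exponents in the factor of $\Xi_e$ indexed by $I$.

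In the exceptional case we also need lifts of the $\gamma_{2^j}(\iota_0)$. For these take the classes in $H^{0,0}(K)$ with value $\binom{\lfloor m/2\rfloor}{2^j}$ on $\SP^m(S^n_a)$. They correspond to the factors of $\Xi_0=\prod_{j\ge0}(1+z^{2^{j+1}})$.

Each term in the coefficient of $z^m$ in $\Xi$ now corresponds to a product of distinct classes. Take the components of rank $m$ of these products. By Theorem \ref{classical} for $Y/G$, their images under $\Phi$ form a basis of the reduced cohomology of $(F^mY)^G$. Lemma \ref{matching}(2) shows that the sphere summands are obtained from the terms of $\Xi$ by possibly decreasing some exponents of $u$. By Step 1 the sum of these exponents is unchanged, so none was decreased.
\end{proof}

\section{The main theorem}\label{main}

We can now combine the two computations.

\begin{thm}\label{main thm}
Let $Y$ be a finite based $C_2$-CW complex with
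\[
\tilde H^{*,*}(Y;\underline{\F_2})\cong(\oplus_i\Sigma^{p_i,q_i}\Mt)\oplus(\oplus_j\Sigma^{r_j,0}\A_{n_j}).
\]
Then for $\e=0$ and for $\e=1$,
\[
\sum_{m\ge0}[F^mY]\,z^m=\prod_iS_{p_i,q_i}\cdot\prod_jA_{r_j,n_j}.
\]
That is, after expanding the right side, the coefficient of $z^mu^pv^{p-q}$ is the multiplicity of $\Sigma^{p,q}\Mt$ in $\tilde H^{*,*}(F^mY;\underline{\F_2})$, and the coefficient of $z^mu^r\alpha_n$ is the multiplicity of $\Sigma^{r,0}\A_n$.

For $\e=1$ and $Y=X_+$ this computes $H^{*,*}(\SP^mX)$. For $\e=0$ and $Y=M^+$ it computes the compactly supported cohomology of $B_m(M)$.
\end{thm}

\begin{proof}
By Theorem \ref{structure}, $[Y]=[Y']$, where $Y'$ is the wedge of the spaces $S^{p_i,q_i}$ and $\Sigma^{r_j}{S^{n_j}_a}_+$. By Lemma \ref{dold}, $\cF(Y)$ is the product of the series of these spaces. Propositions \ref{rep spheres} and \ref{antipodal} compute the factors.
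\end{proof}

The right side involves $\alpha_n$ only when $n$ is one of the $n_j$. One might expect the same for every quotient $X^m/\Gamma$, in view of Franz's theorem. The next example shows that this is false.

\begin{example}
Let $X=S^2\vee S^2$ with the involution that exchanges the two spheres. Then $[X_+]=1+u^2\alpha_0$, so $X$ is Galois-maximal. We claim that the cyclic product $X^4/C_4$ is not.

The complex $C(X^{\wedge4}/C_4)$ is a summand of the chain complex of $X^4/C_4$. Consider the wedge summand $Z$ of $X^{\wedge4}/C_4$ in which consecutive coordinates lie in different spheres. It is $S^W/C_2$, where $W$ is the sum of two regular representations of $C_4$, and the involution acts as the generator of $C_4/C_2$. The fixed set of $Z$ is $S^2$. The underlying space is $\Sigma^5\R P^3$, with one reduced class in each of three different degrees. So $Z$ has one sphere summand and one antipodal summand, and the latter has positive length.
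\end{example}

\section{Applications}\label{applications}

\subsection{Examples}
We begin with two cases in which the formula can be checked directly. In both, $\e=1$.

\begin{example}
For the antipodal $2$-sphere we have
\[
\Xi=\frac{1+z^2u^2v}{(1-z^2)(1-z^2u^4v^2)}.
\]
Thus $[\SP^m(S^2_a)_+]$ is $\sum_{j=0}^m(u^2v)^j$ for $m$ even, and $(1+u^4+\dots+u^{2m-2})\alpha_2$ for $m$ odd. These are the two real forms of $\C P^m$, with and without real points. One dimension higher, the formula gives
\[
[\SP^2(S^3_a)_+]=1+u^3v+u^5v^2+u^6v^3,\qquad [\SP^3(S^3_a)_+]=(1+u^5+u^6)\alpha_3 .
\]
\end{example}

\begin{example}
Let $M=\C\setminus\{0\}$ with the involution $w\mapsto-w$, so that $[M^+]=u\alpha_1$. Here $\Xi=(1+z^2u^3v)/(1-z^2u^4v^2)$, and
\[
A_{1,1}=1+u\alpha_1z+(u^3v+u^4v^2)z^2+u^5\alpha_1z^3+(u^7v^3+u^8v^4)z^4+\cdots.
\]
The elementary symmetric functions identify $\SP^m(M)$ with $\C^{m-1}\times(\C\setminus\{0\})$, where the involution multiplies the $j$th coordinate by $(-1)^j$. Compactifying gives the same answer.
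\end{example}

\subsection{The Borel spectral sequence}
Let $D(X)$ be the set of $j\ge1$ for which $d_j$ is nonzero in the Borel spectral sequence of $X$. Equivalently, $j\in D(X)$ when $\A_{j-1}$ occurs in $H^{*,*}(X)$.

\begin{cor}\label{pages}
Let $X$ be a finite $C_2$-CW complex and let $m\ge1$. Then $D(\SP^mX)\subseteq D(X)$. Equality holds if $X$ has a fixed point.
\end{cor}

\begin{proof}
The series $A_{r,n}$ involves only $\alpha_n$, and $\alpha_n\alpha_{n'}$ is a multiple of $\alpha_{\min(n,n')}$. This gives the inclusion.

A fixed point splits $C(S^0)$ off $C(X_+)$, so the product formula contains the factor $1/(1-z)$. All the factors have nonnegative coefficients. Hence every summand of $X$ is also a summand of $\SP^m(X)$.
\end{proof}

The case $D(X)=\emptyset$ is Franz's theorem for involutions and symmetric products. The case $D(X)=\{1\}$ is the theorem of Orts.

\subsection{Real zero-cycles}
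Specializing the main theorem gives the Betti numbers of the fixed sets. For a real curve this recovers the Betti numbers found by Baird \cite{Ba}. Write $b_e$ for mod $2$ Betti numbers and $P_t$ for the Poincar\'e polynomial.

\begin{cor}
Let $X$ be a connected finite $C_2$-CW complex, and put $c=\max\{b_0(X^G)-1,\,0\}$. With $\e=1$,
\[
\sum_{m\ge0}P_t\bigl(\SP^m(X)^G\bigr)z^m=
\Bigl(\frac{1-z^2}{1+z^2t}\Bigr)^{c}\prod_{e\ge0}N_e(z,t)^{b_e(X^G)}\,N_e(z^2,t)^{b_e(X/G,\,X^G)}.
\]
\end{cor}

\begin{proof}
The chain complexes of $X^G$ and of $(X/G,X^G)$ are $\Phi C(X_+)$ and $(1+\sigma)C(X_+)$. So their Betti numbers add over the summands of $C(X_+)$.

A summand $C(S^{p,q})$ contributes a class of degree $p-q$ to the first, and classes of degrees $p-q+1,\dots,p$ to the second. An antipodal summand contributes classes of degrees $r,\dots,r+n$ to the second. Now compare with $T_{p,q}$ and \eqref{fixed series}. The factors agree except for the summands $C(S^{p,p})$ with $p>0$. Each of these requires the correction $(1-z^2)/(1+z^2t)$.

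There are $b_0(X^G)$ sphere summands of fixed-set dimension $0$. Since $X$ is connected, exactly one of them is $C(S^0)$ when $X^G$ is nonempty. So the number of corrections is $c$.
\end{proof}

\subsection{Configuration spaces}
For a $C_2$-manifold $M$, maximality means that $M$ and $M^G$ have the same total Betti number. Galois-maximality means that the total Betti number of $M^G$ equals $\dim H^1(G;H^*(M))$. By Poincar\'e duality, both conditions may be tested with compact supports.

\begin{cor}
Let $M$ be the interior of a compact connected smooth $C_2$-manifold of positive dimension. Suppose $M$ has a fixed point, and let $m\ge1$. Then $B_m(M)^+$ and $M^+$ have antipodal summands of the same lengths. In particular, $B_m(M)$ is maximal if and only if $M$ is maximal, and it is Galois-maximal if and only if $M$ is Galois-maximal.
\end{cor}

\begin{proof}
Take $\e=0$. As in Corollary \ref{pages}, no new length occurs.

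For the converse let $p=\dim M$. Collapsing onto a disk about a fixed point gives a map $M^+\to S^{p,q}$ that is an isomorphism on $\tilde H^p$. So the unique nonzero class of top degree lifts to Bredon cohomology. The top class of an antipodal summand of positive length does not lift, and a summand of length zero has two classes in one degree. Hence $M^+$ has a sphere summand of topological dimension $p$.

Since $p\ge1$, the set $\I_p$ contains a sequence of zeros of each length. The factor of this summand therefore has a nonzero term in every rank. Multiplying a term of rank $m-1$ by the term $u^r\alpha_nz$ of $A_{r,n}$ gives an antipodal summand of length $n$ in $B_m(M)^+$.
\end{proof}

For real curves with real points, the statement about maximality is due to Demory \cite{De}. His example of a conic without real points shows that the fixed point is needed.

\appendix

\section{The counting lemma}\label{counting}

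Here we prove Lemma \ref{count}. The recursion is modeled on James's EHP sequence, and we allow more general parameters so that it closes up.

For $h\ge0$ and any integer $e$ put
\[
E_h(e)=\sum_{I\in\I_h}w^{\ell(I)}t^{e[I]}.
\]
Then $E_0(e)=t^e$. Separating the sequences whose last entry is $h-1$ gives
\begin{equation}\label{E}
E_h(e)=E_{h-1}(e)+wE_h(2e-h+1)\qquad(h\ge1).
\end{equation}
For $b,c\ge0$ and integers $a,f$, put $h=b+c$ and $a'=2a-h+1$, and define
\[
\Theta_{b,c}(a,f)=E_b(f)+w\sum_{j=0}^{c-1}E_{h-j}(a-j).
\]

\begin{lemma}\label{recursions}
We have
\begin{align*}
\Theta_{b,c}(a,f)&=\Theta_{b-1,c}(a,f)+w\,\Theta_{b,c}(a',\,2f-b+1)&&\text{if }b\ge1,\\
\Theta_{b,c}(a,f)&=\Theta_{b,c-1}(a,f)+w\,\Theta_{b,c}(a',\,a-c+1)&&\text{if }c\ge1.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{E},
\[
E_{h-j}(a-j)=E_{h-1-j}(a-j)+wE_{h-j}(a'-j).
\]
For the first identity, apply this to each term of the sum and apply \eqref{E} to $E_b(f)$. For the second, apply it only to the terms of the sum. The term with $j=c-1$ then produces $wE_b(a-c+1)$, which is the first term of $w\,\Theta_{b,c}(a',a-c+1)$.
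\end{proof}

\begin{lemma}\label{general count}
For all $b,c\ge0$ and all integers $a,f$ there is a function $\psi$ on $\I_{b+c}$ such that
\[
\Theta_{b,c}(a,f)=\sum_I w^{\ell(I)}t^{\psi(I)}
\]
and $\psi(I)$ is at most the exponent of $v$ in $\Sq_I(u^av^f)$.
\end{lemma}

\begin{proof}
We construct $\psi$ for all parameters at once, by induction on $h=b+c$ and then on $\ell(I)$. Put $\psi(\emptyset)=f$. This settles $h=0$, so let $h\ge1$.

We claim that one of the identities of Lemma \ref{recursions} has last term $w\,\Theta_{b,c}(a',f')$ with $f'\le\varphi_{h-1}(a,f)$. If $c=0$, then $f'=2f-(h-1)$ is one of the three numbers in the definition of $\varphi_{h-1}$. If $b=0$, the same is true of $f'=a-(h-1)$. Otherwise both identities are available, and the two values of $f'$ add up to $2f+a-h+2$. The smaller is then at most $f+\lceil(a-h+1)/2\rceil$. This proves the claim.

Choose such an identity, and let $I$ be nonempty. If the last entry of $I$ is less than $h-1$, define $\psi(I)$ using the function attached to the first term on the right. This term has a smaller value of $h$ and the same $(a,f)$, so the inequality holds by induction.

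If $I=(I',h-1)$, let $\psi(I)$ be the value at $I'$ of the function attached to $\Theta_{b,c}(a',f')$. By induction, $\psi(I)$ is at most the exponent of $v$ in $\Sq_{I'}(u^{a'}v^{f'})$. Each $\varphi_i$ is nondecreasing in its second variable. So this exponent is at most the one in $\Sq_{I'}\Sq_{h-1}(u^av^f)$.

The chosen identity gives the formula for $\Theta_{b,c}(a,f)$, one power of $w$ at a time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
The series $T_{p,q}$ is a product of factors $1+z^{2^\ell}t^e$. Record each factor by the monomial $w^\ell t^e$. The sum of these monomials is $\Theta_{b,c}(p,s)$, where
\[
(b,c)=\begin{cases}(s,q)&\text{if }\e=0,\\(s-1,q)&\text{if $\e=1$ and $s\ge1$},\\(0,q-1)&\text{if $\e=1$ and $s=0$}.\end{cases}
\]
In each case $b+c=p-\e$, and Lemma \ref{general count} applies.
\end{proof}

\end{document}
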